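\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Subconvexity bounds for twisted $L$-functions via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Khan's hybrid subconvexity bound for $L(\half,f\times\chi)$, using a theta function identity and an elementary count of quadratic polynomials. The proof also removes the dependence on the Ramanujan Conjecture for Maass forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ and $p$ be distinct primes, $f$ a holomorphic newform of level $q$, and $\chi$ a primitive character modulo $p$. Since $L(s,f\times\chi)$ has conductor $qp^2$, a hybrid subconvexity bound is an estimate
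\[
L(\thalf,f\times\chi)\ll (qp^2)^{\kappa+\epsilon}
\]
with $\kappa<\frac14$, in which both primes may vary. Blomer, Harcos, and Michel \cite{bhm} obtained a small saving for all $q$ and $p$, and Yang \cite{yang} has recently reached $\kappa=\frac14-\frac1{120}$. Much more can be saved when the relative sizes of $q$ and $p$ are restricted. The Burgess exponent $\kappa=\frac3{16}$ is due to Blomer and Harcos \cite{bh} for $q\le p^\epsilon$, and the Weyl exponent $\kappa=\frac16$ to Khan \cite{khan1} for $q\asymp p$. The main theorem of Khan's sequel \cite{khan2} is the bound
\begin{align}
\label{khan} L(\thalf,f\times\chi)\ll (qp^2)^{\frac14+\epsilon}(p^{-\frac14}+q^{-\frac18+\frac{\vartheta}{4}}),
\end{align}
where $\vartheta=\frac7{64}$ is the Kim--Sarnak exponent.

The purpose of this paper is to give a simpler proof of \eqref{khan}. The argument gives a little more, since $\vartheta$ does not enter.

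\begin{theorem}\label{main}
Let $q$ and $p$ be distinct primes. For every holomorphic newform $f$ of weight $k\ge2$, level $q$ and trivial nebentypus, and every primitive character $\chi$ modulo $p$, we have
\[
L(\thalf,f\times\chi)\ll_{k,\epsilon}(qp^2)^{\frac14+\epsilon}(p^{-\frac14}+q^{-\frac18}).
\]
\end{theorem}

\noindent In particular the Burgess bound for $q\asymp p^2$, which in \cite{khan2} requires the Ramanujan Conjecture, holds unconditionally.

Khan derives \eqref{khan} from a fourth moment over $f$. We neither use nor reprove that estimate. Instead we fix $f$ and take a second moment over the primitive characters.

\begin{theorem}\label{2nd}
With $f$, $q$ and $p$ as in Theorem \ref{main}, we have
\begin{align}
\label{2ndm} \summ_{\chi\bmod p}|L(\thalf,f\times\chi)|^2\ll_{k,\epsilon}(qp)^\epsilon\big(q^\half p^\half+q^{\frac14}p\big).
\end{align}
\end{theorem}

\noindent Theorem \ref{main} follows on dropping all terms but one. Orthogonality of characters alone bounds this moment by $(q^\half p)^{1+\epsilon}$, which only recovers convexity.

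The proof in \cite{khan2} combines the Petersson formula, two Voronoi summations, an analysis of Bessel transforms, Kuznetsov's formula with nebentypus, the spectral large sieve and the Kim--Sarnak bound. None of these is needed here. Apart from basic newform theory and Deligne's bound, we use Poisson summation, Parseval's identity and the divisor bound.

Our ideas come from work on the theta correspondence. The starting point, Lemma \ref{selberg}, is Selberg's observation that the Shimura lift of $f\theta$ is essentially $f^2$ (see \cite{cipra}), written with the kernel of Niwa \cite{niwa} and Shintani \cite{shintani}. It is also Shimizu's lift \cite{shimizu} restricted to the diagonal. We include a direct proof. Splitting a Jacobi theta function off such a kernel, and keeping it next to the cusp form in the Cauchy--Schwarz inequality, are devices of Nelson \cite{nel1,nel2,nel3}. The work closest to ours is that of Khayutin, Nelson, and Steiner \cite{kns} on the sup-norm problem. They estimate the norm of a theta kernel by counting pairs of matrices of equal determinant, and our final count is of the kind they call Type II. Their sup-norm bound has an application to the present problem, namely
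\[
L(\thalf,f\times\chi)\ll(qp^2)^{\frac14+\epsilon}(q^{-\frac14}+q^{\frac18}p^{-\frac14}),
\]
which is subconvex for $p^\delta\le q\le p^{2-\delta}$. Our gain comes from treating many points at once rather than bounding $f$ at each point separately.

The plan is as follows. The moment \eqref{2ndm} is controlled by the sum of $|f|^2$ over the points $\frac hp+iy$. Selberg's identity expresses each term as an integral of $f\theta$ against a sum over quadratic polynomials. We sum over $h$ inside the integral and apply Cauchy--Schwarz and Parseval. What remains is to count pairs of polynomials with the same discriminant. The term $q^\half p^\half$ in \eqref{2ndm} corresponds to the diagonal pairs, and $q^{\frac14}p$ to the others.

As usual, $\epsilon$ denotes an arbitrarily small positive number, not necessarily the same each time. Implied constants depend at most on $k$ and $\epsilon$.

\section{Background}

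\subsection{Newforms and $L$-functions}
We write $z=x+iy$ and $w=u+iv$ for points of the upper half plane $\mathbb H$, and put $d\mu(w)=v^{-2}\,du\,dv$, $e(z)=e^{2\pi iz}$ and $\Gamma=\Gamma_0(q)$. If $\sigma$ has bottom row $(c,d)$, let $j(\sigma,z)=cz+d$. The weight $k$ is necessarily even. Write
\[
f(z)=\sum_{n\ge1}\rho_f(n)n^{\frac{k-1}2}e(nz),\qquad F(z)=y^{\frac k2}f(z)=\sum_{n\ge1}\alpha_n(y)e(nx),
\]
with $\rho_f(1)=1$. Then $|F|$ is $\Gamma$-invariant. The following standard facts (see \cite{al} and \cite[Chapter 14]{ik}) are all that we need about $f$.

The $\rho_f(n)$ are real, and $f$ is an eigenfunction of every Hecke operator:
\begin{align}
\label{hecke} \sum_{\substack{ad=n\\ a>0,\ q\nmid a}}\frac{a^{k-1}}{d}\sum_{b\bmod d}f\Big(\frac{az+b}{d}\Big)=\rho_f(n)n^{\frac{k-1}2}f(z)\qquad(n\ge1).
\end{align}
It is an eigenfunction of the Fricke involution, and its trace to level one vanishes because it is orthogonal to the cusp forms of that level:
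\begin{align}
\label{new} \Big|F\Big(\frac{-1}{qz}\Big)\Big|=|F(z)|,\qquad \sum_{\sigma\in\Gamma\backslash SL_2(\mathbb Z)}j(\sigma,z)^{-k}f(\sigma z)=0.
\end{align}
Deligne's bound $\rho_f(n)\ll n^\epsilon$ gives, for all $y>0$,
\begin{align}
\label{deligne} \alpha_n(y)\ll y^{\half-\epsilon}e^{-2ny},\qquad\text{and hence}\qquad \int_0^1|F(x+iy)|^2\,dx\ll y^{-\epsilon}.
\end{align}
It also follows that $F(z)\ll e^{-y}$ for $y\ge\half$.

Finally, let $F_\chi(y)=\sum_{n\ge1}\chi(n)\alpha_n(y)$, so that
\[
\int_0^\infty F_\chi(y)\frac{dy}y=(2\pi)^{-\frac k2}\Gamma(\tfrac k2)L(\thalf,f\times\chi).
\]
Put $y_0=q^{-\half}p^{-1}$. The functional equation of $L(s,f\times\chi)$ amounts to the relation $F_\chi(y_0^2/y)=\varepsilon(f\times\chi)\overline{F_\chi(y)}$, where $|\varepsilon(f\times\chi)|=1$. Therefore
\begin{align}
\label{period} L(\thalf,f\times\chi)\ll\int_{y_0}^\infty|F_\chi(y)|\frac{dy}y.
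\end{align}

\subsection{Theta functions}
For $\nu\in\{0,1\}$, let
\[
\theta_\nu(w)=\sum_{t\equiv\nu\bmod 2}e\Big(\frac{t^2w}4\Big),\qquad \Theta(w)=v^\half\big(|\theta_0(w)|^2+|\theta_1(w)|^2\big).
\]
Jacobi's formulae $\theta_\nu(w+1)=i^\nu\theta_\nu(w)$ and $\theta_\nu(-\frac1w)=(\frac w{2i})^\half(\theta_0(w)+(-1)^\nu\theta_1(w))$ show that $\Theta$ is $SL_2(\mathbb Z)$-invariant. Clearly $\Theta(w)\ll v^\half$ for $v\ge\half$.

As a fundamental domain for $\Gamma$ we take the Ford domain
\[
\mathcal F=\{w\in\mathbb H:\ |u|\le\thalf,\ \ |j(\sigma,w)|\ge1\text{ for all }\sigma\in\Gamma\}.
\]
The next lemma says that $|F|^2\Theta$ is essentially bounded on average over $\mathcal F$, even after inserting a weight which grows at the two cusps.

\begin{lemma}\label{norm}
Let $\omega(v)=1+v+\frac1{qv}$. We have
\[
\int_{\mathcal F}|F(w)|^2\,\Theta(w)\,\omega(v)^3\,d\mu(w)\ll q^{1+\epsilon}.
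\]
\end{lemma}

\proof
Let $\mathcal F_1$ be the standard fundamental domain for $SL_2(\mathbb Z)$. The range $v\ge1$ contributes $O(1)$. In the range $\frac1{2q}\le v\le1$ we have $\omega(v)\le4$. Use the identity and the maps $w\mapsto\frac{-1}{w+l}$, for $l\bmod q$, as representatives for $\Gamma\backslash SL_2(\mathbb Z)$. By \eqref{new} and \eqref{deligne}, this range contributes at most a constant times
\begin{align*}
\int_{\Gamma\backslash\mathbb H}|F|^2\Theta\,d\mu&=\int_{\mathcal F_1}\Big(|F(w)|^2+\sum_{l\bmod q}\Big|F\Big(\frac{w+l}q\Big)\Big|^2\Big)\Theta(w)\,d\mu(w)\\
&\ll q^{1+\epsilon}\int_{\half}^\infty v^{-\frac32}\,dv\ll q^{1+\epsilon}.
\end{align*}

Now let $w\in\mathcal F$ with $v<\frac1{2q}$, and let $d$ be an integer nearest to $-qu$. Then $|qw+d|<1$, so the definition of $\mathcal F$ forces $q\mid d$. As $|d|\le\frac{q+1}2<q$, we get $d=0$. Thus $|qw|<1\le|qw\pm1|$, which implies that $w'=\frac{-1}{qw}$ lies in $\mathcal F_1$. Writing $v'=\Im w'$, we have $\frac1{qv}=\frac{|w'|^2}{v'}\ll v'$, as well as $|F(w)|=|F(w')|\ll e^{-v'}$ and $\Theta(w)=\Theta(qw')\ll(qv')^\half$. So this range contributes $O(q^\half)$.
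\endproof

\subsection{Selberg's identity}
Let $\mathcal Q$ be the set of nonzero polynomials $Q(z)=qAz^2+Bz+C$ with $A,B,C\in\mathbb Z$, and let $D_Q=B^2-4qAC$. Define
\begin{align*}
\phi_z(Q,v)&=\Big(\frac{v^\half Q(\overline z)}y\Big)^k\exp\Big(-\pi v\Big(\frac{|Q(z)|^2}{y^2}-\frac{D_Q}2\Big)\Big),\\
H_\nu(z,w)&=\sum_{\substack{Q\in\mathcal Q\\ D_Q\equiv\nu\bmod4}}\phi_z(Q,v)\,e\Big(\frac{-uD_Q}4\Big).
\end{align*}
Since $Q(z)=Q(x)+iyQ'(x)-qAy^2$ and $D_Q=Q'(x)^2-4qAQ(x)$, we have
\[
\frac{|Q(z)|^2}{y^2}-\frac{D_Q}2=(qAy)^2+\frac{Q'(x)^2}2+\frac{Q(x)^2}{y^2}.
\]
It follows that
\begin{align}
\label{phi} \phi_z(Q,v)\ll\exp(-v^\half\|Q\|_z),\quad\text{where}\quad\|Q\|_z=\max\Big(q|A|y,\ |Q'(x)|,\ \frac{|Q(x)|}y\Big).
\end{align}

\begin{lemma}\label{selberg}
For every $z\in\mathbb H$, we have
\[
2(2i)^kF(z)^2=\int_{\mathcal F}vF(w)\big(\theta_0(w)H_0(z,w)+\theta_1(w)H_1(z,w)\big)\,d\mu(w).
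\]
\end{lemma}

\proof
Fix $z$, and put $\langle Z,W\rangle=\Im(Z\overline W)/y$ for $Z,W\in\mathbb C$. For an integer matrix $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$, write $P=az+b$ and $S=cz+d$. Then $\langle P,S\rangle=\det\gamma$ and
\begin{align}
\label{square} |P-wS|^2=|P-uS|^2+v^2|S|^2-2vy\det\gamma.
\end{align}
Let $K(w)$ be the sum, over all $\gamma$ with $q\mid c$, of
\begin{align}
\label{kernel} K_\gamma(w)&=(\overline P-w\overline S)^k\,e^{-\pi|P-wS|^2/v}\,e(z\det\gamma)\\
\nonumber &=(\overline P-w\overline S)^k\,e^{-\pi|P-uS|^2/v-\pi v|S|^2}\,e(x\langle P,S\rangle).
\end{align}
For $\sigma\in SL_2(\mathbb Z)$, replacing $(\gamma,w)$ by $(\sigma\gamma,\sigma w)$ divides both $P-wS$ and $\overline P-w\overline S$ by $j(\sigma,w)$. Hence $K_{\sigma\gamma}(\sigma w)=j(\sigma,w)^{-k}K_\gamma(w)$. We evaluate
\[
I=\int_{\mathcal F}f(w)K(w)\,d\mu(w)
\]
in two ways. The sum of $v^{-\frac k2}|K_\gamma(w)|$ over all integer matrices is $SL_2(\mathbb Z)$-invariant, and by the second line of \eqref{kernel} it grows at most polynomially as $v\to\infty$. Since $f$ is cuspidal, everything converges absolutely.

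First we unfold. The matrices with $q\mid a$ and $q\mid c$ form a set stable under left multiplication by $SL_2(\mathbb Z)$, so they contribute nothing, by the second relation in \eqref{new}. Each remaining $\Gamma$-orbit contains a matrix $\gamma=(\begin{smallmatrix}a&b\\0&d\end{smallmatrix})$ with $a>0$ and $q\nmid a$, which is unique up to changing $b$ by a multiple of $d$. If $d=0$, the orbit unfolds to the strip $0\le u\le1$, and it contributes nothing because $K_\gamma$ is independent of $u$ and $f$ has no constant term. If $d\ne0$, put $\zeta=\frac{az+b}d$. As $-1\in\Gamma$, the orbit contributes
\[
2d^ke(adz)\int_{\mathbb H}f(w)(\overline\zeta-w)^k\,e^{-\pi d^2|w-\zeta|^2/v}\,d\mu(w).
\]
The exponential depends only on the hyperbolic distance from $w$ to whichever of $\zeta$, $\overline\zeta$ lies in $\mathbb H$. By the mean value property, we may replace the holomorphic function $f(w)(\overline\zeta-w)^k$ by its value at that point. For $d<0$ this value is zero. For $d>0$ it is $f(\zeta)(2iay/d)^k$, and the exponential has integral $1/(ady)$, because the disc $|w-\zeta|^2/v\le r$ has hyperbolic area $\pi r/\Im\zeta$. Thus \eqref{hecke} gives
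\begin{align}
\label{unfolded} I=2(2i)^ky^{k-1}\sum_{\substack{a,d\ge1\\ q\nmid a}}e(adz)\frac{a^{k-1}}d\sum_{b\bmod d}f\Big(\frac{az+b}d\Big)=2(2i)^ky^{k-1}f(z)^2.
\end{align}

Next, for fixed $S$, we apply Poisson summation to $P\in\mathbb Zz+\mathbb Z$. This lattice has covolume $y$ and is self-dual for $\langle\cdot,\cdot\rangle$. With $dZ$ denoting Lebesgue measure, we have
\[
\int_{\mathbb C}(\overline Z+\lambda)^ke^{-\pi|Z|^2/v}e(\langle Z,W\rangle)\,dZ=v\Big(\frac{v\overline W}y+\lambda\Big)^ke^{-\pi v|W|^2/y^2},
\]
as one sees by applying $(\lambda-\frac y\pi\frac\partial{\partial W})^k$ to the case $k=0$. To integrate the second line of \eqref{kernel} against $y^{-1}e(-\langle P,P'\rangle)\,dP$, substitute $P=uS+Z$ and take $\lambda=-iv\overline S$ and $W=xS-P'$. The result is
\[
\Big(\frac vy\Big)^{k+1}\big(\overline{zS-P'}\big)^k\,e^{-\pi v|P'-xS|^2/y^2-\pi v|S|^2}\,e(u\langle P',S\rangle).
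\]
We rename $P'$ as $P$ and use \eqref{square} with $w=z$, to get
\[
K(w)=\Big(\frac vy\Big)^{k+1}\sum_{\gamma:\ q\mid c}Q(\overline z)^k\,e^{-\pi v|Q(z)|^2/y^2}\,e(w\det\gamma),
\]
where $Q(z)=zS-P=cz^2+(d-a)z-b$. The terms with $Q=0$ vanish. The other matrices correspond bijectively to pairs $(Q,t)$ with $Q\in\mathcal Q$ and $t\equiv D_Q\bmod2$, by taking $t=a+d$, and then $\det\gamma=\frac14(t^2-D_Q)$. Therefore
\[
K(w)=y^{-1}v^{\frac k2+1}\big(\theta_0(w)H_0(z,w)+\theta_1(w)H_1(z,w)\big).
\]
Comparing with \eqref{unfolded} proves the lemma.
\endproof

\section{Preliminary work}

In this section we reduce Theorem \ref{2nd} to a counting problem, in two steps. Write $z_h=\frac hp+iy$ for $1\le h\le p-1$.

\begin{lemma}\label{suffices1}
Theorem \ref{2nd} holds provided that
\begin{align}
\label{need1} \sum_{h=1}^{p-1}|F(z_h)|^2\ll(qp)^\epsilon\big(q^\half p^\half+q^{\frac14}p\big)
\end{align}
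uniformly in the range
\begin{align}
\label{yrange} q^{-\half}p^{-1}\le y\le q^{-\half}p^{-\half}.
\end{align}
\end{lemma}

\proof
Let $M(y)$ be the sum of $|F_\chi(y)|^2$ over the primitive characters modulo $p$. By \eqref{period} and Minkowski's inequality,
\[
\Big(\summ_{\chi\bmod p}|L(\thalf,f\times\chi)|^2\Big)^\half\ll\int_{y_0}^\infty M(y)^\half\frac{dy}y.
\]
Orthogonality of characters and \eqref{deligne} give
\[
M(y)\le p\sum_{m\equiv n\bmod p}|\alpha_m(y)\alpha_n(y)|\ll y^{-\epsilon}(p+y^{-1}),
\]
so the part of the integral with $y>q^{-\half}p^{-\half}$ is admissible. In the range \eqref{yrange} we use instead the identity $\tau(\overline\chi)F_\chi(y)=\sum_h\overline\chi(h)F(z_h)$, where the Gauss sum $\tau(\overline\chi)$ has modulus $p^\half$. Orthogonality now gives $M(y)\le\sum_h|F(z_h)|^2$.
\endproof

From now on $y$ satisfies \eqref{yrange}. For $D\in\mathbb Z$ and $X>0$, define
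\[
r(D,X)=\#\{(h,Q):\ 1\le h\le p-1,\ \ Q\in\mathcal Q,\ \ D_Q=D,\ \ \|Q\|_{z_h}\le X\}.
\]

\begin{lemma}\label{suffices2}
The estimate \eqref{need1} holds provided that, for all $X>0$,
\begin{align}
\label{need2} \sum_{D}r(D,X)^2\ll p^\epsilon\big(p+p^2q^{-\half}\big)X\big(1+Xq^{-\half}\big)^4.
\end{align}
\end{lemma}

\proof
Choose $\eta_h$ of modulus one with $\eta_hF(z_h)^2=|F(z_h)|^2$, and put $G_\nu(w)=\sum_h\eta_hH_\nu(z_h,w)$. Lemma \ref{selberg} gives
\[
\sum_h|F(z_h)|^2\ll\int_{\mathcal F}|F|\,\Theta^\half\cdot v^{\frac34}\big(|G_0|^2+|G_1|^2\big)^\half\,d\mu.
\]
We apply the Cauchy--Schwarz inequality with the weight $\omega^3$. We bound the first factor by Lemma \ref{norm}, and in the second we enlarge $\mathcal F$ to the strip $|u|\le\half$. This yields
\begin{align}
\label{cs} \Big(\sum_h|F(z_h)|^2\Big)^2\ll q^{1+\epsilon}\int_0^\infty\Big(\int_{-\half}^{\half}\big(|G_0(w)|^2+|G_1(w)|^2\big)\,du\Big)\frac{dv}{v^\half\omega(v)^3}.
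\end{align}
By \eqref{phi}, the coefficient of $e(-uD/4)$ in $G_\nu$ is at most a constant times
\[
\sum_h\sum_{\substack{Q\in\mathcal Q\\ D_Q=D}}\exp(-v^\half\|Q\|_{z_h})=\int_0^\infty r(D,sv^{-\half})e^{-s}\,ds.
\]
The frequencies occurring in a given $G_\nu$ differ by integers. So by Parseval's identity, Cauchy--Schwarz in $s$, and \eqref{need2}, the $u$-integral in \eqref{cs} is
\[
\ll\int_0^\infty\sum_Dr(D,sv^{-\half})^2e^{-s}\,ds\ll p^\epsilon\big(p+p^2q^{-\half}\big)v^{-\half}\omega(v)^2.
\]
Since $\int_0^\infty\frac{dv}{v\omega(v)}\ll\log q$, the right hand side of \eqref{cs} is $O((qp)^\epsilon(qp+q^\half p^2))$. Taking square roots gives \eqref{need1}.
\endproof

\section{The counting problem}

It remains to prove \eqref{need2}. Put $T=1+Xq^{-\half}$. To a pair $(h,Q)$ counted by $r(D,X)$, with $Q(z)=qAz^2+Bz+C$, we attach the integer triple $(A,m,n)$, where
\[
m=pQ'\Big(\frac hp\Big)=2qAh+pB,\qquad n=p^2Q\Big(\frac hp\Big)=qAh^2+pBh+p^2C.
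\]
This triple is nonzero, and together with $h$ it determines $Q$. We have
\begin{align}
\label{disc} m^2-4qAn&=p^2D,\\
\label{root} qAh^2-mh+n&=p^2C.
\end{align}
The condition $\|Q\|_{z_h}\le X$ says that $|A|\le X/(qy)$, $|m|\le pX$ and $|n|\le p^2yX$. By \eqref{yrange}, it follows that
\begin{align}
\label{box} |A|\le pXq^{-\half},\qquad|m|\le pX,\qquad|n|\le p^{\frac32}Xq^{-\half},\qquad|An|\le p^2X^2q^{-1}.
\end{align}

If $p^2\nmid\gcd(A,m,n)$, then the triple arises from at most two values of $h$. Indeed \eqref{root}, divided by $p$ if $p\mid\gcd(A,m,n)$, exhibits $h$ as a root of a nonzero polynomial of degree at most two modulo $p$.

We divide the pairs $(h,Q)$ into three classes, which may be treated separately. In each case $r(D)$ denotes the contribution of the class to $r(D,X)$, and we use
\[
\sum_Dr(D)^2\le\max_Dr(D)\cdot\sum_Dr(D).
\]

\subsection{Case I}
Suppose that $p^2\nmid\gcd(A,m,n)$ and $An\ne0$. Then $pX\ge1$ by the last inequality in \eqref{box}. By the divisor bound, the two integers $m$ and $An$ determine $(h,Q)$ up to $O((pT)^\epsilon)$ possibilities.

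If $D$ is given, then \eqref{disc} confines $m$ to at most two classes modulo $q$. This leaves $O(1+pX/q)$ values of $m$, each of which determines $An$. If $D$ is not given, there are $O(pX)$ values of $m$. Each determines $4An$ modulo $p^2$ by \eqref{disc}, and so leaves $O(T^2)$ values of $An$ by \eqref{box}. Hence
\[
r(D)\ll(pT)^\epsilon\big(1+pq^{-\half}\big)T,\qquad\sum_Dr(D)\ll(pT)^\epsilon pXT^2.
\]

\subsection{Case II}
Suppose that $p^2\nmid\gcd(A,m,n)$ and $An=0$. Then $p\mid m$ by \eqref{disc}, so $p\mid qAh^2+n$ by \eqref{root}. Since one of $A,n$ is zero and $p\nmid qh$, both are divisible by $p$. By \eqref{box}, there are $O(p^\half Xq^{-\half})$ nonzero choices for $(A,n)$ and $O(X)$ nonzero choices for $m$. As $D$ determines $m$ up to sign, and the triple is nonzero, we get
\[
r(D)\ll p^\half T,\qquad\sum_Dr(D)\ll p^\half XT.
\]

\subsection{Case III}
Suppose that $p^2\mid\gcd(A,m,n)$. Here we allow all $p-1$ values of $h$. By \eqref{box}, the integers $A/p^2$ and $n/p^2$ are at most $Xq^{-\half}$ in absolute value, so there are $O(TXq^{-\half})$ nonzero choices for $(A,n)$. There are $O(X/p)$ nonzero choices for $m$. As $D$, $A$ and $n$ determine $m$ up to sign, and the triple is nonzero, we get
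\[
r(D)\ll pT^2,\qquad\sum_Dr(D)\ll\big(1+pq^{-\half}\big)XT^2.
\]

\medskip

In each of the three cases, the product of the two bounds is $O(p^\epsilon(p+p^2q^{-\half})XT^4)$. This proves \eqref{need2}. Theorem \ref{2nd} now follows from Lemmas \ref{suffices1} and \ref{suffices2}, and with it Theorem \ref{main}.

\end{document}
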